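# Universal motif frequencies of adaptive nearest neighbor networks on both sides of the period-doubling cascade

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive nearest neighbor networks built from time series fall into "superfamilies" according to their motif frequencies. So far this has been an empirical finding. We prove that, for a broad class of series whose invariant measure has a density on a manifold, the network converges locally, almost surely, to a network on a Poisson process. With Euclidean distance, all limiting motif frequencies depend only on the dimension and on the neighbor number $k$. For almost every parameter and initial point of the logistic map there are just two possible limits, one periodic and one chaotic. At $k=4$, stars and four-cycles have positive density in the chaotic limit and zero density in the periodic one. For large $k$ we compute the frequencies to leading order and obtain explicit superfamily rankings as the dimension increases.

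## I. Introduction

A time series becomes a network when its states are taken as nodes and nearby states are joined. To interpret a statistic of this network, one needs to know which properties of the system it measures.

Xu, Zhang and Small [1] introduced a construction in which each state contributes $k$ new links to its nearest available neighbors. They found that ranking the four-node motifs sorts time series into a few superfamilies. Xiang and Small [2] followed these motifs numerically through the period-doubling cascade, with $k=4$. For the logistic map, periodic data gave nearly the frequencies of a regular network, the band-merging points gave nearly identical frequencies, and stars and four-cycles appeared with chaos. Their explanation was qualitative.

Analytical results exist for related constructions. For networks with a fixed distance threshold, motif densities are integrals of the invariant density [4], and clustering is related to dimension [5]. Horizontal visibility graphs have been solved along the cascade [6]. For independent points, Penrose and Yukich [7] proved laws of large numbers by local comparison with a Poisson process, an idea we follow. Bahadır and Ceyhan [8] applied such laws to subgraph counts in ordinary nearest neighbor digraphs. For dependent data there are results on nearest neighbor radii [9], exponential return times [10] and Poisson visits to small sets [11].

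These results do not cover the adaptive network, in which a link depends on earlier links and on the time order of the states. We know of no earlier limit theorem for it, even for independent points. We prove one by showing that the network can be built equally well by scanning pairs in order of length.

Section II gives this reformulation and the limit theorem. Section III applies them to periodic orbits, to the logistic family, and to higher dimensions.

## II. Methodology

### A. Motif statistics

A motif is a connected graph $H$ on $s\ge2$ nodes. As in [2], the motifs of order four are the path $A$, the triangle with a pendant link $B$, the complete graph minus one link $C$, the star $D$, the cycle $E$ and the complete graph $F$. The *density* of $H$ in a network on $N$ nodes is the number of node sets inducing $H$, divided by $N$.

Networks $G_N$ *converge locally* [12] to a random rooted network $(G,o)$ if

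$$\frac1N\sum_v\varphi(G_N,v)\longrightarrow \mathbb E\,\varphi(G,o)$$

for every $r$ and every $[0,1]$-valued function $\varphi$ of the rooted ball of graph radius $r$. When degrees are bounded, this implies convergence of the densities of motifs of every order. It also implies convergence of the distribution of the local motif frequencies studied in [2].

### B. Network construction

Let $x_0,\dots,x_{N-1}\in\mathbb R^m$ be distinct states. Distances are measured in a norm $\|\cdot\|$, and $|\cdot|$ denotes the Euclidean norm. Each node lists the pairs containing it by increasing length, with ties broken in any way.

The network $G_N$ is built in $k$ rounds, as specified in Table 2 of [3]. In each round the nodes take turns in time order. On its turn, a node links the first pair in its list that is not yet linked, if there is one. We say that it *owns* this link.

For a pair $e$ containing $u$, the *load* $L_u(e)$ is the number of links owned by $u$ that precede $e$ in the list of $u$.

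**Lemma 1.** *The pair $e=\{u,v\}$ is a link if and only if $\min(L_u(e),L_v(e))<k$. Its owner is the endpoint with the smaller load, or the earlier endpoint if the loads are equal.*

*Proof.* Node $u$ acquires links in the order of its list, so it takes those preceding $e$ in rounds $1,\dots,L_u(e)$. In round $L_u(e)+1$, if that round exists, it takes $e$ unless $v$ has already done so. It cannot take $e$ in another round. The same holds for $v$, and the earlier of the two turns wins. ∎

When lengths are distinct, we may therefore scan the pairs from shortest to longest and give each to its less loaded endpoint. A pair is discarded if both endpoints are *full*, meaning that they have load $k$. This is a spatial form of a greedy orientation rule familiar from load balancing [13].

The next bound adapts Stone's cone argument [14].

**Lemma 2.** *Suppose that $c_0$ sets of diameter less than $1$ cover the unit sphere of the norm. Then every degree is at most $\Delta=(2c_0+1)k$.*

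*Proof.* If $0<\|a\|\le\|b\|$ and the directions of $a,b$ lie in the same covering set, then

$$\|a-b\|<\|a\|+(\|b\|-\|a\|)=\|b\|.$$

Consider $q$ nodes that own links to $v$ and whose directions from $v$ lie in one covering set. Of any two, one is strictly closer to the other than to $v$, so the two are linked. Together with $v$ they form a clique. Its $q(q+1)/2$ links are owned by its $q+1$ members, so $q\le2k$. Finally, $v$ itself owns at most $k$ links. ∎

### C. The Poisson network

Let $T$ be a $d$-dimensional normed space. Take a homogeneous Poisson process on $T$, add a root $o$ at the origin, and give all points independent uniform times in $[0,1]$. Almost surely, all times and all pair lengths are distinct.

We use the descending chain argument known from stable matchings [15]. Consider self-avoiding paths of $n$ steps from a given point, with decreasing lengths at most $a$. By the Mecke formula [16], their expected number is $V^n/n!$, where $V$ is the expected number of points in a ball of radius $a$. Hence there is no infinite path with decreasing lengths.

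An infinite sequence of pairs, each shorter than its predecessor and sharing a node with it, would contain such a path: always move along the last pair containing the current node. By König's lemma, the rule of Lemma 1 therefore decides each pair from finitely many shorter pairs.

Call the resulting rooted network $\mathcal P(T,k)$. By scaling, its law does not depend on the intensity. The proof of Lemma 2 applies to it. Every node owns exactly $k$ links, since a node that never became full would be linked to all other nodes. Its motif densities are

$$m_H(T,k)=\frac1s\,\mathbb E\,\#\{\text{node sets that contain }o\text{ and induce }H\}.$$

### D. Limit theorem

We allow the series to consist of segments of random length. This accommodates orbits that cycle through bands or mix arbitrarily slowly.

Let $(\omega_j)_{j\in\mathbb Z}$ be a stationary sequence with shift $\sigma$. Let $R=R(\omega_0)\ge1$ be integer valued, with finite mean $\bar R$. Form $x_0,x_1,\dots$ by concatenating, for $j=0,1,\dots$, the segments

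$$\big(X_\ell(\sigma^j\omega)\big)_{0\le\ell<R(\omega_j)} .$$

Let $\beta(n)$ be the total variation distance between the joint law of $(\omega_j)_{j\le0}$ and $(\omega_j)_{j\ge n}$ and the product of their laws. We assume the following.

- **(S1)** For some $\theta<1$, $\beta(n)=O(\theta^n)$. Each $X_\ell$ is within $c_\ell\theta^n$ of a function of $\omega_{-n},\dots,\omega_n$.
- **(S2)** The probability measure $\mu=\bar R^{-1}\sum_\ell\mathbb P(X_\ell\in\cdot\,,R>\ell)$ has a density $\rho$ on an embedded $d$-dimensional $C^1$ submanifold $M\subset\mathbb R^m$, with $d\ge1$.
- **(S3)** For all $i$ and $q$, the probability that $|x_{i+t}-x_i|\le\varepsilon$ for some $1\le t\le|\log\varepsilon|^q$ tends to zero as $\varepsilon\to0$.

Condition (S3) implies that the states are almost surely distinct. Write $T_y$ for the tangent space of $M$ at $y$, with the norm $\|\cdot\|$.

**Theorem 1.** *Under (S1)–(S3), almost surely $G_N$ converges locally to $\mathcal P(T_y,k)$, where $y$ has law $\mu$. The conclusion persists if finitely many further distinct states precede the series.*

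*In particular, if $d=1$ or the norm is Euclidean, all motif densities converge to constants depending only on the motif, $d$ and $k$. If $d=m$, they depend only on these and the norm.*

*Proof.* Fix a compact $K\subset M$ of positive volume and put $\varepsilon=N^{-1/d}$. Let $\kappa$ be the volume of the Euclidean unit $d$-ball. Since $M$ is locally a $C^1$ graph, for each fixed $a$,

$$\sup_x\operatorname{vol}\{y\in K:|y-x|\le a\varepsilon\}\le(1+o(1))\,\kappa a^d/N.\tag{1}$$

Let $\xi_{N,y}$ be the set of marked points $((x_i-y)/\varepsilon,\ i/N)$, $0\le i<N$. Let $\Pi_y$ be a Poisson process of intensity $\rho(y)$ on $T_y\times[0,1]$. For a Lipschitz function $g\ge0$ of compact support, define

$$\Lambda_N=\int_K\exp\Big(-\sum_{p\in\xi_{N,y}}g(p)\Big)dy,\qquad I(y)=\rho(y)\int_{T_y\times[0,1]}(1-e^{-g}).$$

Steps 1 and 2 show that, almost surely,

$$\Lambda_N\to\int_Ke^{-I(y)}dy.\tag{2}$$

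*Step 1: reduction to independent blocks.* By (1), inserting or deleting a state changes $\Lambda_N$ by at most $c/N$, where $c$ depends only on $g$ and $K$. Moving a state by $a$ and its time mark by $a'$ changes $\Lambda_N$ by at most $c(a/\varepsilon+a')/N$. In particular, a finite initial transient does not affect (2).

Put $J=\lfloor N/\bar R\rfloor$ and $n=\lceil\log^2N\rceil$. Fix an integer $h$, and put $\eta_h=\mathbb E(R-h)_+/\bar R$. Make four changes.

1. Use the first $J$ segments, and give the states of segment $j$ the mark $j/J$. By the ergodic theorem, this inserts or deletes $o(N)$ states and moves the marks uniformly by $o(1)$.
2. Delete the states with $\ell\ge h$. There are $(\eta_h+o(1))N$ of them.
3. Group the segments into blocks of $n^2$, separated by gaps of $3n$. Delete the gaps and any incomplete block. This removes $o(N)$ states.
4. Replace the remaining states by their approximations from (S1). Each moves by $o(\varepsilon)$.

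The resulting quantity $\Lambda_N'$ satisfies $\limsup|\Lambda_N-\Lambda_N'|\le c\eta_h$ almost surely.

The blocks now depend on stretches of $\omega$ at least $n$ apart. Their joint law is therefore within $N\beta(n)$ of the product law. There are at most $N/n^2$ blocks, and altering one changes $\Lambda'_N$ by at most $2chn^2/N$. Let $\bar\Lambda_N$ be the mean of $\Lambda_N'$ under the product law. McDiarmid's inequality [17] gives

$$\mathbb P(|\Lambda_N'-\bar\Lambda_N|>\delta)\le N\beta(n)+2\exp(-c'\delta^2N/n^2)$$

with $c'>0$ independent of $N$. This is summable, so $\Lambda_N'-\bar\Lambda_N\to0$ almost surely.

*Step 2: the mean.* Let $u_i(y)$ be the value of $1-e^{-g}$ at the $i$th marked point. Then

$$\bar\Lambda_N=\int_K\prod_b(1-p_b(y))\,dy,\qquad p_b=\mathbb E\Big[1-\prod_{i\in b}(1-u_i)\Big],$$

where $b$ runs over the blocks. Undoing change 4 in each $p_b$ alters this integral by $o(1)$, by (1). We may thus use the true positions.

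The nonnegative difference

$$\sum_{i\in b}u_i-\Big(1-\prod_{i\in b}(1-u_i)\Big)$$

is at most the number of $i\in b$ such that $u_i>0$ and $u_{i'}>0$ for a later $i'\in b$. Such a state $x_i$ has a return within distance $O(\varepsilon)$ inside its block. The probability of such a return tends to zero uniformly in $i$. Indeed, $n^2$ segments contain more than $n^3$ states with probability at most $\bar R/n$. Returns within $n^3$ steps are controlled by stationarity and by (S3) for the finitely many $\ell<h$. Integrating with (1), we obtain

$$\int_K\Big|\sum_bp_b-\sum_i\mathbb Eu_i\Big|\,dy\to0.$$

Without the deletions in changes 2 and 3, $\sum_i\mathbb Eu_i(y)$ would equal

$$\bar R\sum_{j<J}\int\big(1-e^{-g((x-y)/\varepsilon,\ j/J)}\big)\,\mu(dx).$$

This tends to $I(y)$ at every Lebesgue point of $\rho$. The deletions change it by at most $c\eta_h+o(1)$ in $L^1(K)$.

At Lebesgue points we also have $\max_bp_b=O(n^2/N)$, so $\prod_b(1-p_b)-\exp(-\sum_bp_b)\to0$. Bounded convergence, followed by $h\to\infty$, proves (2).

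By (1), $\Lambda_N$ is equicontinuous in $g$ for the supremum norm when supports are kept in a fixed ball. A countable dense family therefore gives (2) for all continuous $g\ge0$ of compact support, on one event of probability one. Fix a series in this event. For $y$ uniform on $K$, the Laplace functionals converge, so $\xi_{N,y}$ converges in distribution to $\Pi_y$ in the vague topology.

*Step 3: short links.* Let $G_N^a$ retain the links of length at most $a\varepsilon$, with their owners. Let $\mathcal P_y^a$ retain the links of length at most $a$ in the Poisson network of intensity $\rho(y)$ on $T_y$. Let $\varphi\in[0,1]$ be a function of a rooted $r$-ball with its owners, and put

$$\Phi_{N,y}=\sum_{v:\,|x_v-y|<\varepsilon}\varphi(G_N^a,v).$$

By Section II C, the corresponding sum for $\Pi_y$ is almost surely decided by finitely many strict inequalities among the points of a bounded region. Lemma 1 shows that every sufficiently close finite configuration gives the same value. Fatou's lemma for convergence in distribution and the Mecke formula yield

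$$\liminf_N\int_K\Phi_{N,y}\,dy\ge\kappa\int_K\mathbb E\varphi(\mathcal P_y^a,o)\,\mu(dy).$$

By (1), the integral on the left is at most $(1+o(1))\kappa N^{-1}\sum_v\varphi(G_N^a,v)$. Exhaust $M$ by a sequence of compact sets $K$, and apply the inequality to both $\varphi$ and $1-\varphi$. This gives

$$\frac1N\sum_v\varphi(G_N^a,v)\to\int\mathbb E\varphi(\mathcal P_y^a,o)\,\mu(dy).\tag{3}$$

*Step 4: long links.* In (3), let $\varphi$ be the number of links owned by the root, divided by $k$. The right side tends to $1$ as $a\to\infty$. So $G_N$ has at most $(\delta_a+o(1))N$ links outside $G_N^a$, with $\delta_a\to0$. By Lemma 2, each affects at most $2(\Delta+1)^r$ balls of radius $r$. Letting $a\to\infty$ in (3) completes the proof. ∎

The theorem also holds if pairs at most $W$ time steps apart are excluded, for a fixed $W$. The bound $q\le2k$ in Lemma 2 becomes $q\le2k+2W$. No excluded pair matters in Step 3, because the limiting time marks are distinct.

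## III. Applications to dynamical models

### A. Regular networks

Let $\mathcal Z_k$ be the network on $\mathbb Z$ joining integers at distance at most $k$. A connected four-node set has consecutive gaps $a,b,c\in\{1,\dots,k\}$. It induces $A$ if both $a+b$ and $b+c$ exceed $k$, and $B$ if exactly one does. Otherwise it induces $F$ if $a+b+c\le k$, and $C$ if not. The densities of $A,\dots,F$ are thus

$$\Big(\frac{k(k+1)(2k+1)}6,\ \frac{k^3-k}3,\ \binom{k+1}3,\ 0,\ 0,\ \binom k3\Big).\tag{4}$$

For $k=4$ this is $(30,20,10,0,0,4)$. Multiplying by four gives the local frequencies tabulated in [2].

### B. Logistic map

Let $f(z)=\lambda z(1-z)$ with $0<\lambda\le4$, and let $z_i=f^i(z_0)$ with $z_0\in[0,1]$. The states are $x_i=\Psi(z_i)$, where

$$\Psi(z)=\big(z,f^\tau(z),\dots,f^{(m-1)\tau}(z)\big).$$

The embedding dimension $m$, the delay $\tau$ and the norm are arbitrary.

**Theorem 2.** *The following hold for every $k\ge1$.*

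*(a) If the orbit converges to a cycle without landing on it, then $G_N$ converges locally to $\mathcal Z_k$. Every motif density has error $O(1/N)$. The cycle may be neutral, as at a period-doubling point.*

*(b) If $f$ has an absolutely continuous invariant probability measure, then $G_N$ converges locally to $\mathcal P(\mathbb R,k)$ for Lebesgue almost every $z_0$.*

*(c) For Lebesgue almost every $\lambda$, one of these two conclusions holds for almost every $z_0$.*

*Proof of (a).* Let $p$ be the least period of the cycle. Put $p'=2p$ if its multiplier is negative, and $p'=p$ otherwise. Split the series into *strands* according to time modulo $p'$.

Each strand is an orbit of $g=f^{p'}$ converging to a fixed point $z_*$ with $0\le g'(z_*)\le1$. It is eventually strictly monotone. This is clear if $g'(z_*)>0$, and otherwise follows because $g-z_*$ has a double zero at $z_*$. Two strands with the same limit approach it from opposite sides. Write $v+j$ for the $j$th successor of $v$ in its strand.

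We claim that, for all sufficiently late $v$ and $1\le j\le k$, only the nodes $v\pm1,\dots,v\pm(j-1)$ can precede $v+j$ in the list of $v$.

Write $\|\Psi(z)-\Psi(z')\|=|z-z'|\,w(z,z')$. The function $w$ is Lipschitz and bounded away from zero. Near $z_*$, the distance therefore increases strictly as $z'$ moves away from $z$. Nodes outside a small neighborhood of $z_*$ are irrelevant for late $v$. So it suffices to show that $v+j$ is closer to $v$ than $v-j$ is.

By the mean value theorem, the ratio of these two distances is

$$|(g^j)'(\zeta)|\,\big(1+O(|z_{v-j}-z_{v+j}|)\big)$$

for some $\zeta$ between $z_{v-j}$ and $z_v$. If $g'(z_*)<1$, this is eventually below $1$. If $g'(z_*)=1$, then $g$ acts on $u=|z-z_*|$ along the strand as $u\mapsto u-cu^q+O(u^{q+1})$, with $c>0$ and $q\ge2$. The ratio is then $1-jcq\,u^{q-1}(1+o(1))<1$. This proves the claim.

Call the turn $(j,v)$ of node $v$ in round $j$ *regular* if it links $v$ to $v+j$. Discard the $O(1)$ nodes that are too early for the claim or are among the last $k$ of a strand. For any other node, $(j,v)$ is regular provided that

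$$(i,v),\qquad(i,v-i),\qquad(i,v+j)$$

were regular for all $i<j$. The first two conditions ensure that $v$ is already linked to $v\pm1,\dots,v\pm(j-1)$. The third ensures that $v+j$ is available, since $v+j$ acts after $v$ in round $j$.

An irregular turn thus spoils at most three turns in each later round. Induction on $j$ shows that only $O(1)$ turns are irregular. Hence $G_N$ differs in $O(1)$ links from $p'$ disjoint intervals of $\mathcal Z_k$, and Lemma 2 gives (a).

*Proof of (b).* We use three published facts.

- The absolutely continuous invariant probability $\mu_0$ is unique and ergodic, has positive entropy and Lyapunov exponent, and describes the time averages of Lebesgue almost every orbit [18].
- Consequently $f$ has a Gibbs–Markov induced map with integrable return time [19]. That is, an interval $U$ is partitioned, up to a null set, into intervals $U_a$ such that $f^{R(a)}$ maps $U_a$ diffeomorphically onto $U$. These branches have uniform expansion and distortion bounds, and $\sum_aR(a)|U_a|<\infty$.
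- Such an induced map preserves a probability $\nu$ whose density is bounded above and away from zero. Under $\nu$, its itinerary $\omega$ is exponentially $\psi$-mixing, and hence exponentially $\beta$-mixing [20].

Extend $\omega$ to a two-sided stationary sequence, and put $X_\ell=\Psi(f^\ell(z_0))$ with $z_0$ distributed by $\nu$. Cylinders shrink exponentially and $\Psi\circ f^\ell$ is Lipschitz, so (S1) holds.

The probability $\bar R^{-1}\sum_\ell f^\ell_*(\nu|_{R>\ell})$ is invariant and absolutely continuous, so it equals $\mu_0$. Thus (S2) holds with $d=1$, $M=\Psi(\mathbb R)$ and $\mu=\Psi_*\mu_0$.

For (S3), choose a finite interval partition with entropy rate $h_0>0$. Choose its cut points so that their $\delta$-neighborhoods have $\mu_0$-measure $O(\delta)$, which is true of Lebesgue almost every point. Put $n=\lfloor|\log\varepsilon|/(2\log4)\rfloor$. Since $|f'|\le4$, all points within $\varepsilon$ of $z$ share its first $n$ symbols, except for $z$ in a set of measure $O(n\sqrt\varepsilon)$.

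The Ornstein–Weiss theorem [21] states that the first recurrence time of these $n$ symbols is $e^{nh_0+o(n)}$ almost surely. This exceeds every power of $|\log\varepsilon|$. Since $|\Psi(z)-\Psi(z')|\ge|z-z'|$ and $f^i_*\nu\le\bar R\mu_0$, condition (S3) follows.

Theorem 1 now gives (b) for almost every $z_0\in U$. Almost every orbit in $[0,1]$ enters $U$, because $\mu_0(U)>0$. Preimages of null sets are null, and a finite transient does not matter. This proves (b).

*Proof of (c).* Lyubich [22] proved that, for almost every $\lambda$, either an attracting cycle attracts almost every orbit or an absolutely continuous invariant probability exists. Only countably many points land on a given cycle. ∎

Case (b) occurs on a parameter set of positive measure. It includes every band-merging point, where the critical orbit lands on a repelling cycle [23]. The near agreement between band-merging points found in [2] is therefore exact in the limit.

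We now show that the two motifs singled out in [2] separate the two limits.

**Theorem 3.** *We have $m_D(\mathbb R,4)>0$ and $m_E(\mathbb R,4)>0$. Hence, at $k=4$ and for almost every $(\lambda,z_0)$, each of the limiting densities of $D$ and $E$ is positive if and only if $f$ has an absolutely continuous invariant probability.*

*Proof.* Place $p_i$ at $3^i$ for $1\le i\le7$, with larger indices earlier in time. The scan of Lemma 1 handles all pairs among $p_1,\dots,p_{i-1}$ before it pairs $p_i$ with $p_{i-1},\dots,p_1$, in that order. After stages $i=2,\dots,7$, the loads of $(p_i,\dots,p_1)$ are

$$(1,0),\quad(1,1,1),\quad(2,1,1,2),\quad(3,2,1,2,2),$$
$$(3,3,2,2,2,3),\quad(4,3,3,2,3,3,3).$$

All 21 pairs are linked, and only $p_7$ is full.

Far to the right, place a mirror image $q_1,\dots,q_7$ with the same internal time order, so that $q_7$ faces $p_7$. The pair $p_7q_7$ is discarded. For $i\le6$, node $p_i$ takes $p_iq_7$ and node $q_i$ takes $q_ip_7$. Then $p_6$ and $q_6$ are full, so $p_6q_6$ is discarded. The nodes $p_6,p_7,q_6,q_7$ induce $E$.

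Much farther to the left, add a node $w$. It meets $p_1,p_2,\dots$ in order, and $p_1,p_2,p_3,p_5$ are already full. So $w$ links to $p_1$ and is full before it meets $p_7$ or $q_7$. The nodes $p_1,w,p_7,q_7$ induce $D$, with center $p_1$.

These outcomes survive small perturbations. With positive probability, the Poisson root belongs to the required motif in such a cluster, and all other points are farther from the cluster than its diameter. By Lemma 1, those points do not affect the links inside it. Both densities are therefore positive. The last assertion follows from (4) and Theorem 2. ∎

### C. Higher-dimensional systems and noise

Theorem 1 applies to independent, identically distributed noise with a density, delay embedded in $\mathbb R^m$. Here $R=1$ and $d=m$, and (S1) and (S2) are immediate. For (S3), condition on the first coordinate of $x_i$. For almost every value, the conditional probability is $O(\varepsilon|\log\varepsilon|^q)$.

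It also applies to a $C^2$ volume-preserving Anosov diffeomorphism of a compact connected $d$-manifold, observed through a $C^1$ embedding. A Markov partition gives (S1) with $R=1$ [24], and the entropy argument above gives (S3).

To obtain rankings, normalize volume on $T$ so that its unit ball has volume $1$. For a labeled motif $H$, let $V_H$ be the volume of the set of $(y_2,\dots,y_s)$ for which joining the points $0,y_2,\dots,y_s$ at distance at most $1$ gives exactly $H$. Put $\gamma_H=V_H/|\mathrm{Aut}\,H|$.

**Theorem 4.** *For every normed space $T$ of dimension $d$ and every motif $H$ of order $s$,*

$$m_H(T,k)=(2k)^{s-1}\big(\gamma_H+o(1)\big)\qquad(k\to\infty).$$

*Proof.* Take intensity $1$, and call the $d$th power of the length of a pair its *size*. The sizes of the pairs at $o$ form a Poisson process of rate $1$. We use the mass transport identity [16]: under a translation-invariant rule for sending mass between points, the root sends and receives the same expected mass.

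Run the rule of Lemma 1 with no cap on the loads. By induction along the recursion, the load with cap $k$ is the minimum of $k$ and the uncapped load. So a pair at $o$ belongs to $\mathcal P(T,k)$ whenever the uncapped load $L_o(e)$ is below $k$.

Let $L(t)$ count the pairs of size at most $t$ owned by $o$ in the uncapped process. Every pair has one owner, so mass transport gives $\mathbb EL(t)=t/2$.

Next, $L(t)^2$ is the sum of $2L_o(e)+1$ over these pairs. If $o$ owns $e=\{o,v\}$, then

$$2L_o(e)+1\le\big(L_o(e)+\tfrac12\big)+\big(L_v(e)+\tfrac12\big).$$

Transporting the second term to $v$ gives

$$\mathbb EL(t)^2\le\frac t2+\mathbb E\sum_{e\ni o,\ \mathrm{size}(e)\le t}L_o(e).$$

Divide $[0,t]$ into $q$ intervals of length $\delta=t/q$, and let $n_i$ count the pairs at $o$ with size in the $i$th interval. The last sum is at most $\sum_iL(i\delta)n_i$. Since $L(i\delta)$ is bounded by a Poisson variable of mean $t$, the Cauchy–Schwarz inequality gives

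$$\mathbb E[L(i\delta)n_i]\le\frac{i\delta^2}2+\mathbb E\big[L(i\delta)\,|n_i-\delta|\big]\le\frac{i\delta^2}2+(t+1)\sqrt\delta .$$

Summing, and choosing $q=\lceil t^{1/3}\rceil$, we get

$$\operatorname{Var}L(t)\le\frac t2+\frac{t^2}{4q}+(t+1)\sqrt{tq}=O(t^{5/3}).\tag{5}$$

Let $\Gamma$ be the random geometric graph joining all pairs of size at most $2k$. Fix $0<\eta<1$. By (5) and Chebyshev's inequality, $\pi_k=\mathbb P\big(L(2k(1-\eta))\ge k\big)\to0$. The expected number of links at $o$ that lie in $\Gamma$ but not in $\mathcal P(T,k)$ is at most $2k\eta+(2k+1)\sqrt{\pi_k}$. As $\eta$ is arbitrary, this number is $o(k)$.

Both networks have mean degree exactly $2k$. Hence the number $Y$ of pairs at $o$ on which they differ satisfies $\mathbb EY=o(k)$.

A set that induces $H$ in only one of the networks contains a differing pair and is connected in that network. Let $Z$ be $\Delta$ plus the number of points within distance $s(2k)^{1/d}$ of $o$. Then $Y\le Z$, and each differing pair at $o$ lies in $O(Z^{s-2})$ such sets. By mass transport, the two motif densities differ by at most a constant times

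$$\mathbb E[YZ^{s-2}]\le(\mathbb EY)^{1/2}(\mathbb EZ^{2s-3})^{1/2}=o(k^{s-1}).$$

The density of $H$ in $\Gamma$ is $(2k)^{s-1}\gamma_H$, by the Mecke formula. ∎

To evaluate $\gamma_H$ at order four, let $I_3,I_4,I_5,I_6$ be the volumes obtained by requiring the links of the triangle, $E$, $C$ and $F$, respectively, without forbidding any other link. For a tree this volume is $1$. Inclusion–exclusion gives

$$\begin{aligned}
2\gamma_A&=1-2I_3-I_4+3I_5-I_6,&\qquad 6\gamma_D&=1-3I_3+3I_5-I_6,\\
2\gamma_B&=I_3-2I_5+I_6,& 8\gamma_E&=I_4-2I_5+I_6,\\
4\gamma_C&=I_5-I_6,& 24\gamma_F&=I_6.
\end{aligned}\tag{6}$$

In Euclidean space the $I_j$ are the classical hard-sphere cluster integrals, collected in [25]. The vector $(I_3,I_4,I_5,I_6)$ equals

$$\begin{aligned}
d=1:&\quad\big(\tfrac34,\ \tfrac23,\ \tfrac7{12},\ \tfrac12\big),\\
d=2:&\quad\Big(1-\tfrac{3\sqrt3}{4\pi},\ \ 1-\tfrac{16}{3\pi^2},\ \ 1-\tfrac{\sqrt3}{\pi}-\tfrac5{6\pi^2},\ \ 1-\tfrac{3\sqrt3}{2\pi}+\tfrac1{\pi^2}\Big),\\
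d=3:&\quad\big(\tfrac{15}{32},\ \tfrac{34}{105},\ \tfrac{6347}{26880},\ 0.15836\ldots\big).
\end{aligned}$$

The last entry follows from the exactly known reduced fourth virial coefficient, $6I_5-3I_4-I_6=0.286949\ldots$. For the maximum norm the integrals factor over coordinates, so they are the $d$th powers of the values for $d=1$.

**Table I.** Values of $10^3\gamma_H$, rounded from (6).

| Space | $A$ | $B$ | $C$ | $D$ | $E$ | $F$ | Ranking |
|---|---|---|---|---|---|---|---|
| Line | 41.7 | 41.7 | 20.8 | 0 | 0 | 20.8 | $\{A,B\}>\{C,F\}>\{D,E\}$ |
| Euclidean, $d=2$ | 92.9 | 66.2 | 22.5 | 9.8 | 0.7 | 11.4 | $ABCFDE$ |
| Euclidean, $d=3$ | 144.3 | 77.4 | 19.4 | 24.0 | 1.2 | 6.6 | $ABDCFE$ |
| Maximum, $d=2$ | 100.7 | 66.0 | 22.6 | 13.9 | 1.7 | 10.4 | $ABCDFE$ |
| Maximum, $d=3$ | 165.2 | 74.9 | 18.4 | 34.1 | 3.0 | 5.2 | $ABDCFE$ |
| Maximum, $d=4$ | 227.3 | 73.7 | 13.3 | 55.9 | 3.6 | 2.6 | $ABDCEF$ |
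| Maximum, $d=5$ | 282.5 | 66.7 | 9.1 | 76.6 | 3.5 | 1.3 | $ADBCEF$ |

**Corollary.** *For each space in Table I, the limiting motif densities have the stated ranking for all sufficiently large $k$. For the maximum norm, with $k$ large in terms of $d$, the ranking is $ADBCEF$ for $5\le d\le8$ and $ADBECF$ for every $d\ge9$.*

*Proof.* By Theorem 4, only the maximum norm with $d\ge6$ remains to be checked. There

$$0.18>I_3>I_4>2I_5>4I_6,\qquad I_3>4I_5.$$

Substitution in (6) gives $\gamma_A>\gamma_D$ and $\gamma_B>\max(\gamma_C,\gamma_E)\ge\min(\gamma_C,\gamma_E)>\gamma_F$.

Next, $6(\gamma_D-\gamma_B)=1-6I_3+9I_5-4I_6$. This is $0.22\ldots$ for $d=6$, and it is positive for $d\ge7$ because then $6I_3<1$.

Finally, $8(\gamma_E-\gamma_C)/I_5=(8/7)^d+3(6/7)^d-4$. This function of $d$ is convex, zero at $0$, negative at $8$ and positive at $9$. ∎

## IV. Conclusions

We have proved a form of the superfamily phenomenon. Under (S1)–(S3), the states are locally Poisson distributed at the scale of a link, and the adaptive construction is insensitive to their local density. The motif frequencies then retain only the dimension and the local norm. In the chaotic logistic regime they carry no limiting information about the number of bands, the Lyapunov exponent or the embedding.

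The new results are: (1) almost sure local convergence of adaptive networks, covering motifs of every order; (2) a classification of the limit for almost every logistic parameter, with stars and four-cycles separating chaos from periodicity at $k=4$; and (3) explicit superfamily rankings for large $k$.

We have not determined the full ranking at $k=4$, or how large $k$ must be in the corollary. The accumulation point of the cascade and attractors with fractal invariant measures lie outside our hypotheses, so the chaotic Rössler data of [2] are not covered.

## References

1. X. Xu, J. Zhang and M. Small, Proc. Natl. Acad. Sci. USA **105**, 19601 (2008).
2. R. Xiang and M. Small, arXiv:1406.4714 (2014).
3. R. V. Donner *et al.*, Int. J. Bifurcation Chaos **21**, 1019 (2011); arXiv:1010.6032.
4. J. F. Donges, J. Heitzig, R. V. Donner and J. Kurths, Phys. Rev. E **85**, 046105 (2012).
5. R. V. Donner *et al.*, Eur. Phys. J. B **84**, 653 (2011).
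6. B. Luque, L. Lacasa, F. J. Ballesteros and A. Robledo, Chaos **22**, 013109 (2012).
7. M. D. Penrose and J. E. Yukich, Ann. Appl. Probab. **13**, 277 (2003); **23**, 2161 (2013).
8. S. Bahadır and E. Ceyhan, arXiv:1606.01944 (2016).
9. Y. Gao, Y. Hou and Z. Lin, arXiv:2605.14343 (2026).
10. H. Bruin and M. Todd, Stoch. Dyn. **9**, 81 (2009); arXiv:0708.0379.
11. F. Pène and B. Saussol, Israel J. Math. **240**, 625 (2020).
12. I. Benjamini and O. Schramm, Electron. J. Probab. **6**, no. 23 (2001).
13. M. Ajtai *et al.*, J. Algorithms **29**, 306 (1998).
14. C. J. Stone, Ann. Statist. **5**, 595 (1977).
15. O. Häggström and R. Meester, Random Struct. Algorithms **9**, 295 (1996); M. Deijfen, O. Häggström and A. E. Holroyd, Ark. Mat. **50**, 41 (2012).
16. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
17. C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.
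18. G. Keller, Ergodic Theory Dynam. Systems **10**, 717 (1990); W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Ch. V.
19. J. F. Alves, C. L. Dias and S. Luzzatto, Ann. Inst. H. Poincaré C **30**, 101 (2013); arXiv:0910.2547.
20. J. Aaronson and M. Denker, Stoch. Dyn. **1**, 193 (2001).
21. D. Ornstein and B. Weiss, IEEE Trans. Inf. Theory **39**, 78 (1993); P. C. Shields, *The Ergodic Theory of Discrete Sample Paths* (AMS, 1996), Sec. II.5.
22. M. Lyubich, Ann. of Math. **156**, 1 (2002).
23. M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981); M. Misiurewicz, Publ. Math. IHÉS **53**, 17 (1981).
24. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975).
25. N. Clisby and B. M. McCoy, J. Stat. Phys. **114**, 1343 (2004); arXiv:cond-mat/0303098, Eq. (5) and Tables 1–3.
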